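# A short proof of anomalous dissipation in the stochastic inviscid dyadic model, for all initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbato, Flandoli and Morandin proved that a formally conservative stochastic dyadic model loses energy, and that the energy decays exponentially if it is initially small. We derive their whole theorem from one inequality, which follows from Itô's formula and a telescoping sum. The proof uses no change of measure, no Markov chain and no uniqueness theorem. It also removes the smallness assumption. As a by-product, we answer their question on the equivalence of the Girsanov measures on the infinite time horizon.

## 1. Introduction

### The model

Let $(W_n)_{n\ge1}$ be independent Brownian motions on a filtered probability space $(\Omega,\mathcal F_t,P)$. Fix $\lambda>1$ and put $k_n=\lambda^n$ for $n\ge1$. With the conventions $k_0=0$ and $X_0=0$, the model of [1, 2] is

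$$
dX_n=(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1})\,dt+k_{n-1}X_{n-1}\circ dW_{n-1}-k_nX_{n+1}\circ dW_n ,\qquad n\ge1,
$$

with deterministic initial condition $X(0)=x\in\ell^2$. As in [2], a *solution* is an $\ell^2$-valued process with continuous adapted components that satisfies the Itô form

$$
\begin{aligned}
dX_n={}&(k_{n-1}X_{n-1}^2-k_nX_nX_{n+1})\,dt-\tfrac12(k_{n-1}^2+k_n^2)X_n\,dt\\
&+k_{n-1}X_{n-1}\,dW_{n-1}-k_nX_{n+1}\,dW_n .
\end{aligned}\tag{1}
$$

Its energy is $\mathcal E(t)=\frac12\|X(t)\|^2$, where $\|\cdot\|$ is the $\ell^2$ norm. The solution is *energy controlled* if $P(\mathcal E(t)\le\mathcal E(0))=1$ for every $t$. Such a solution exists and is unique in law [1]. Our argument applies to any given energy controlled solution and does not use that result.

### Previous results

The main theorem of Barbato, Flandoli and Morandin [2, Theorem 1] makes three assertions about the energy controlled solution.

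* **(A)** $P(\mathcal E(t)=\mathcal E(0))<1$ for every $t>0$. Here $x\neq0$ is implicit, and necessary.
* **(B)** For every $\varepsilon>0$ there is $t$ such that $P(\mathcal E(t)<\varepsilon)>0$.
* **(C)** If $\mathcal E(0)$ is sufficiently small, then $\mathcal E(t)\to0$ at least exponentially fast, almost surely and in $L^1$.

The smallness condition used there is $\nu\,\mathcal E(0)<1$, where

$$
\nu=\sum_{n\ge1}n\,k_n^{-2}.
$$

The proof in [2] first linearizes (1) by passing to a Girsanov measure $Q$. A uniqueness theorem for the forward Kolmogorov equations identifies the second moments under $Q$ with the law of a birth and death process, whose explosion time is then estimated. Pathwise decay uses strong uniqueness for the linear system. The return to $P$ requires a Novikov bound on $[0,\infty)$ and moment bounds on the density, and this is where smallness enters. The equivalence of $P$ and $Q$ on $\mathcal F_\infty$ for general data is left open in [2, Section 1].

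Barbato and Morandin [3] extended (A)–(C) to a class of shell models that includes GOY and Sabra. They follow the same strategy and also assume smallness in (C). See [4] for a survey. To our knowledge, these are the only previous proofs of the theorem, and (C) was not known for large data.

There are related results for two-dimensional fluid equations with rough transport noise. Galeati, Luongo and Pappalettera [6] prove anomalous dissipation of enstrophy for the Euler equations. Luo and Tang [7] prove exponential decay for small data on the torus.

### What is new

**Theorem 1.** Let $x\in\ell^2$ be arbitrary and let $X$ be an energy controlled solution. There is a constant $K\in(0,\infty)$, depending only on $\lambda$ and $\|x\|$, such that:

1. $\mathbb E\,\mathcal E(t)\le \mathcal E(0)\,e^{1-t/K}$ for all $t\ge0$;
2. $\limsup_{t\to\infty}t^{-1}\log\mathcal E(t)\le-1/K$ almost surely;
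3. if $x\ne0$, then $\mathbb E\,\mathcal E(t)<\mathcal E(0)$ for all $t>0$.

Part 3 gives (A). Part 1 and Markov's inequality give $P(\mathcal E(t)<\varepsilon)\to1$, which strengthens (B). Parts 1 and 2 give (C) with no smallness assumption.

Section 2 contains the entire proof. From stochastic calculus it needs only Itô's formula and optional stopping. The idea is that the noise contributes to the energy flux through shell $n$ with coefficient $k_n^2$, while the nonlinearity contributes with coefficient $k_n$. The nonlinearity therefore changes the flux estimate by a factor $1+O(1/k_n)$ at each shell. The product of these factors converges, whatever the size of $x$.

Section 3 is not needed for Theorem 1. It extends the theorem to all coefficients with $\nu<\infty$ and proves that $P$ and $Q$ are equivalent on $\mathcal F_\infty$ for every $x$.

**Credit for the ingredients.** The energy balance (2) below appears in [2, Section 7], where it shows that regular solutions conserve energy. Our weights $r_m$ are modelled on the mean occupation times of the birth and death process in [2]. Absorbing a nonlinearity into a coercive term produced by the noise is in the spirit of Coghi and Maurelli [5] and of [6, 7]. The passage from an integral inequality to exponential decay in Step 1 is classical [8, Chapter 8]. Laplace transforms, used in Step 3, are Feller's classical tool for Kolmogorov equations, and are used in [3] to prove uniqueness.

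## 2. Proof of Theorem 1

Write

$$
R=\|x\|,\qquad S_n=X_1^2+\dots+X_n^2\quad(S_0=0),\qquad f(t)=\mathbb E\|X(t)\|^2 .
$$

Each $S_n$ is continuous. Energy control at rational times therefore implies that, almost surely, $\|X(t)\|\le R$ for all $t$.

By (1) and Itô's formula, $d(X_n^2)=dJ_{n-1}-dJ_n$, where $J_0=0$ and

$$
dJ_n=\big(k_n^2X_n^2-k_n^2X_{n+1}^2+2k_nX_n^2X_{n+1}\big)\,dt+2k_nX_nX_{n+1}\,dW_n .
$$

Summing gives $dS_n=-dJ_n$, that is,

$$
dS_n=\big(k_n^2X_{n+1}^2-k_n^2X_n^2-2k_nX_n^2X_{n+1}\big)\,dt-2k_nX_nX_{n+1}\,dW_n. \tag{2}
$$

The stochastic integral has a bounded integrand, so it is a martingale. Since

$$
2X_n^2|X_{n+1}|\le 2R\,|X_n|\,|X_{n+1}|\le X_n^2+R^2X_{n+1}^2,
$$

the drift in (2) is at most $b_nX_{n+1}^2-a_nX_n^2$, where

$$
a_n=k_n^2-k_n>0,\qquad b_n=k_n^2+R^2k_n .
$$

We have $b_n/a_n=1+(1+R^2)/(\lambda^n-1)$, and $a_n$ grows geometrically. Hence the following constants are finite:

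$$
C=\prod_{n\ge1}\frac{b_n}{a_n},\qquad r_m=C\sum_{n\ge m}\frac1{a_n},\qquad K=\sum_{m\ge1}r_m .
$$

**Lemma 2.** For every $m\ge1$, every $s\ge0$ and every bounded stopping time $\tau\ge s$,

$$
0\le\mathbb E\int_s^\tau X_m^2\,dt\le r_m\big(f(s)-\mathbb E\,S_m(\tau)\big). \tag{3}
$$

*Proof.* Put $U_n=\mathbb E\int_s^\tau X_n^2\,dt$ and $\Delta=f(s)-\mathbb E S_m(\tau)$. For $n\ge m$, integrate (2) from $s$ to $\tau$ and take expectations. Since $S_m\le S_n\le\|X\|^2$, we get

$$
a_nU_n-b_nU_{n+1}\le\mathbb E S_n(s)-\mathbb E S_n(\tau)\le\Delta .
$$

Let $\rho_n=\prod_{j=m}^{n-1}b_j/a_j$, so that $\rho_m=1$ and $1\le\rho_n\le C$. Multiplying by $\rho_n/a_n$ gives

$$
\rho_nU_n-\rho_{n+1}U_{n+1}\le\Delta\,\rho_n/a_n . \tag{4}
$$

Now $\sum_nU_n\le R^2\,\mathbb E(\tau-s)<\infty$, so $\rho_nU_n\to0$. Summing (4) over $n\ge m$ yields

$$
0\le U_m\le\Delta\sum_{n\ge m}\rho_n/a_n .
$$

This forces $\Delta\ge0$, and then $U_m\le r_m\Delta$. ∎

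Each part of the theorem is now a direct consequence of (3).

### Step 1: decay in mean

Take $\tau=t\ge s$ deterministic. By (3), $\mathbb E S_m(t)\le f(s)$ for all $m$, so $f$ is nonincreasing. Next drop the term $\mathbb ES_m(t)$ from (3), sum over $m$, and let $t\to\infty$:

$$
G(s):=\int_s^\infty f(u)\,du\le Kf(s).
$$

The function $G$ is Lipschitz and $G'=-f\le-G/K$ almost everywhere. Hence

$$
Kf(s+K)\le G(s)\le G(0)\,e^{-s/K}\le KR^2e^{-s/K}.
$$

Thus $f(t)\le R^2e^{1-t/K}$ for $t\ge K$. The same bound holds for $t\le K$ because $f\le R^2$. This proves part 1.

### Step 2: almost sure decay

Let $\delta>0$ and take $\tau=(s+m)\wedge\inf\{t\ge s:S_m(t)\ge\delta\}$. By (3),

$$
\delta\,P\Big(\max_{s\le t\le s+m}S_m(t)>\delta\Big)\le\mathbb E S_m(\tau)\le f(s).
$$

These events increase with $m$. Letting $m\to\infty$ and using Step 1, we obtain

$$
P\Big(\sup_{t\ge s}\|X(t)\|^2>\delta\Big)\le\delta^{-1}R^2e^{1-s/K}.
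$$

Fix $0<\gamma<1/K$, and take $s=j\in\mathbb N$ and $\delta=e^{-\gamma j}$. The right side is summable in $j$. By the Borel–Cantelli lemma, almost surely $\|X(t)\|^2\le e^{-\gamma\lfloor t\rfloor}$ for all large $t$. Letting $\gamma\uparrow1/K$ along a sequence proves part 2.

### Step 3: dissipation starts immediately

Put $y_m(t)=R^2-\mathbb E S_m(t)$. Then $y_0=R^2$ and $y_m\downarrow R^2-f\ge0$. With $s=0$ and $\tau=t$, inequality (3) reads

$$
\int_0^t\big(y_{m-1}(u)-y_m(u)\big)\,du\le r_m\,y_m(t).
$$

For $\mu>0$, write $Lg=\mu\int_0^\infty e^{-\mu t}g(t)\,dt$. By Fubini's theorem, $L\big(\int_0^{\cdot}g\big)=\mu^{-1}Lg$. Applying $L$ to the last inequality therefore gives

$$
Ly_{m-1}\le(1+\mu r_m)\,Ly_m .
$$

Iterating from $Ly_0=R^2$ and using bounded convergence, we get

$$
R^2\le L(R^2-f)\,\prod_{m\ge1}(1+\mu r_m).
$$

Suppose that $R>0$ and $f(T)=R^2$. Since $f$ is nonincreasing, $f=R^2$ on $[0,T]$, so $L(R^2-f)\le R^2e^{-\mu T}$. Consequently

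$$
T\le\sum_{m\ge1}\frac{\log(1+\mu r_m)}{\mu}\qquad\text{for every }\mu>0 .
$$

The $m$-th term lies in $[0,r_m]$ and tends to $0$ as $\mu\to\infty$. Since $\sum_m r_m<\infty$, dominated convergence gives $T=0$. This proves part 3 and completes the proof of Theorem 1. ∎

## 3. Two complements

In this section $(k_n)_{n\ge1}$ is any sequence of positive numbers with $\nu=\sum_n nk_n^{-2}<\infty$. This is exactly the condition under which the birth and death process of [2] explodes. It includes $k_n=n^\alpha$ for every $\alpha>1$.

### General coefficients

**Proposition 3.** Theorem 1 holds for these coefficients, with $K=2\nu\,e^{2\nu R^2}$, where $R=\|x\|$.

*Proof.* Steps 1–3 depend on the coefficients only through (3) and the finiteness of $K=\sum_m r_m$. It therefore suffices to prove (3) with suitable weights. This time we use

$$
2k_nR\,|X_n|\,|X_{n+1}|\le\frac{k_n^2}{2n}X_n^2+2nR^2X_{n+1}^2 .
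$$

The drift in (2) is then at most $b_nX_{n+1}^2-a_nX_n^2$, with

$$
a_n=k_n^2\Big(1-\frac1{2n}\Big),\qquad b_n=k_n^2\big(1+2R^2nk_n^{-2}\big),
$$

and (4) holds with these coefficients.

Put $q_{m,n}=\prod_{j=m}^n\frac{2j}{2j-1}$ and $\sigma_n=\sum_{m=1}^nq_{m,n}$. Then $\sigma_0=0$ and $\sigma_n=\frac{2n}{2n-1}(\sigma_{n-1}+1)$, so $\sigma_n=2n$ by induction. Since $\prod_j(1+2R^2jk_j^{-2})\le e^{2\nu R^2}$, we have

$$
\frac{\rho_n}{a_n}\le e^{2\nu R^2}q_{m,n}\,k_n^{-2},\qquad \rho_n\le2n\,e^{2\nu R^2}.
$$

Define $r_m=e^{2\nu R^2}\sum_{n\ge m}q_{m,n}k_n^{-2}$. Then

$$
\sum_m r_m=e^{2\nu R^2}\sum_n\sigma_nk_n^{-2}=2\nu\, e^{2\nu R^2}.
$$

Finally, $\sum_nU_n<\infty$ implies $\liminf_n nU_n=0$, so $\rho_NU_N\to0$ along a subsequence. Sum (4) over $m\le n<N$ and pass to the limit along that subsequence. This gives (3) as before. ∎

### Equivalence of measures on the infinite time horizon

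Let $X$ be an energy controlled solution, and set

$$
A_t=\int_0^t\|X\|^2\,ds,\qquad M_t=\sum_{n\ge1}\int_0^tX_n\,dW_n,\qquad Z_t=\exp\big(-M_t-\tfrac12A_t\big).
$$

The process $M$ is a continuous martingale with quadratic variation $A_t\le R^2t$. By Novikov's criterion, $Z$ is a martingale. By Girsanov's theorem, under $Q_T=Z_T\cdot P$ the processes $B_n=W_n+\int_0^\cdot X_n\,ds$ are independent Brownian motions on $[0,T]$. See [9, Chapter VIII] for both results.

The measure $Q$ of [2] is the probability on $\mathcal F_\infty=\sigma\big(\bigcup_t\mathcal F_t\big)$ that agrees with $Q_T$ on each $\mathcal F_T$. The next statement was proved in [2] under the assumption $\nu\,\mathcal E(0)<1$.

**Corollary 4.** For every $x\in\ell^2$, the measure $Q$ exists and is equivalent to $P$ on $\mathcal F_\infty$. Moreover,

$$
\limsup_{t\to\infty}\frac1t\log\mathcal E(t)\le-\frac1\nu\qquad P\text{-almost surely.}
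$$

*Proof.* In terms of $B_n$, identity (2) becomes

$$
dS_n=k_n^2(X_{n+1}^2-X_n^2)\,dt-2k_nX_nX_{n+1}\,dB_n .
$$

The bound $\|X\|\le R$ also holds $Q_T$-almost surely. So the proof of Lemma 2 applies under $Q_T$, for $\tau\le T$, with $a_n=b_n=k_n^2$. In this case $C=1$ and $\sum_m r_m=\nu$. Summing (3) over $m$, with $s=0$ and $\tau=T$, gives $\mathbb E^{Q_T}A_T\le\nu R^2$.

Since $\log Z_T=-\sum_n\int_0^TX_n\,dB_n+\frac12A_T$, it follows that

$$
\mathbb E\,[Z_T\log Z_T]=\tfrac12\,\mathbb E^{Q_T}A_T\le\tfrac12\nu R^2\qquad\text{for all }T.
$$

Hence $Z$ is uniformly integrable, and $Q=Z_\infty\cdot P$ is the required probability.

By Proposition 3, $\mathbb E A_\infty=\int_0^\infty f(t)\,dt<\infty$. Thus $M$ is bounded in $L^2(P)$, and both $M_t$ and $A_t$ have finite limits $P$-almost surely. So $Z_\infty>0$ $P$-almost surely, and $Q$ is equivalent to $P$.

Under $Q$, inequality (3) now holds for all bounded stopping times $\tau\ge s$, with $\sum_mr_m=\nu$. Steps 1 and 2 give the rate $1/\nu$ almost surely under $Q$, and therefore under $P$. ∎

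## References

[1] D. Barbato, F. Flandoli and F. Morandin, *Uniqueness for a stochastic inviscid dyadic model*, Proc. Amer. Math. Soc. **138** (2010), 2607–2617.

[2] D. Barbato, F. Flandoli and F. Morandin, *Anomalous dissipation in a stochastic inviscid dyadic model*, Ann. Appl. Probab. **21** (2011), 2424–2446. arXiv:1007.1004.

[3] D. Barbato and F. Morandin, *Stochastic inviscid shell models: well-posedness and anomalous dissipation*, Nonlinearity **26** (2013). arXiv:1211.2910.

[4] A. Cheskidov, M. Dai and S. Friedlander, *Dyadic models for fluid equations: a survey*, arXiv:2209.10203.

[5] M. Coghi and M. Maurelli, *Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity*, arXiv:2308.03216.

[6] L. Galeati, E. Luongo and U. Pappalettera, *Anomalous properties of 2D active scalars perturbed by rough transport noise*, arXiv:2609.25897.

[7] D. Luo and B. Tang, *Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus*, arXiv:2611.12003.

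[8] V. Komornik, *Exact Controllability and Stabilization: The Multiplier Method*, Masson and Wiley, 1994.

[9] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
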